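# Schubert's triangle is fully real

Claude

*Autonomous unpublished manuscript*

**Abstract**

Schubert counted the quadric surfaces that pass through $\alpha$ points and touch $\beta$ lines and $\gamma$ planes, where $\alpha+\beta+\gamma=9$. We show that in each of these 55 problems the given figures can be chosen so that all solutions are real.

For 46 of the problems this was established by Brysiewicz, Fevola and Sturmfels by certified numerical computation. We settle the remaining nine, without a computer. The figures are added one at a time, each much closer to a fixed flag than the previous ones. Every step is a linear or quadratic equation, and the discriminants are controlled by signs attached to degenerate quadrics.

## 1 Introduction

Classical enumerative geometry counts complex solutions. Fulton [6] asked how many of them can be real, and a problem is called *fully real* if all of them can. The best known example is that of the 3264 conics tangent to five conics, whose full reality was proved by Ronga, Tognoli and Vust [9]. Schubert problems on Grassmannians are also fully real, by work of Sottile [11] and Vakil [13].

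This article deals with quadrics in three-dimensional space. The numbers of smooth quadrics through $\alpha$ general points and tangent to $\beta$ general lines and $\gamma$ general planes were found by Schubert [10, §22]; for a modern treatment see [5]. They form a triangular table with 55 entries, known as *Schubert's triangle*. Brysiewicz, Fevola and Sturmfels [4] set out to show that these problems are fully real, and found certified instances for 46 of them. Up to the duality between points and planes, the other nine are the following five.

| $(\alpha,\beta,\gamma)$ | $(1,8,0)$ | $(1,7,1)$ | $(2,6,1)$ | $(3,5,1)$ | $(3,4,2)$ |
|---|---|---|---|---|---|
| complex solutions | 92 | 104 | 104 | 80 | 112 |
| real solutions found in [4] | 84 | 84 | 96 | 74 | 110 |

Our main result (Theorem 2.1) is that these five problems are fully real, and hence so is the whole triangle.

In Section 2 we list families of quadrics, cones, conics and line pairs in special position with respect to a fixed flag. We then prove a lemma that lifts real solutions from a family of dimension $d$ to one of dimension $d+1$. In Section 3 we start from three lines and lift repeatedly. The number of real solutions obtained is Schubert's number, so we never have to prove that our list of degenerations is complete.

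Producing real solutions by moving one condition at a time along a one-parameter subgroup is Sottile's method [11, 12]. It gives reality directly when all components of the limit have multiplicity one. Double components can give non-real solutions, as happens for the Lagrangian Grassmannian in [12]. For quadrics many steps are double. What we add is a choice of signs, and of the order of the conditions, that makes all the discriminants positive at once. Our families are real parts of Borel orbits in the variety of complete quadrics; see [1] for the combinatorics of these orbits.

Among related results we mention the theorem of Brugallé and Puignau [2] on real conics meeting linear subspaces, and the recent constructions [3, 8] of many real circles tangent to three conics.

In [4] the triangle is proposed as a first step towards the conjecture that all $666\,841\,088$ quadrics tangent to nine suitable quadrics are real. We do not prove that conjecture. The approach suggested in [4] requires a single system of nine flags serving all the problems at once, whereas our figures depend on the problem.

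## 2 Tangent quadrics

### 2.1 Main theorem

By a *figure* we mean a point, a line or a plane in $\mathbb P^3$. A quadric is a *solution* for a tuple of figures if it contains the points and touches the lines and planes of the tuple. We denote by $N(\alpha,\beta,\gamma)$ the number of smooth complex solutions for $\alpha$ points, $\beta$ lines and $\gamma$ planes in general position, $\alpha+\beta+\gamma=9$.

**Definition 2.1.** The problem $(\alpha,\beta,\gamma)$ is *fully real* if, for a non-empty open set of tuples of real figures, there are exactly $N(\alpha,\beta,\gamma)$ smooth solutions and all of them are real.

**Theorem 2.1.**

*(i) The problems $(1,8,0)$, $(1,7,1)$, $(2,6,1)$, $(3,5,1)$ and $(3,4,2)$ are fully real.*

*(ii) All 55 problems of Schubert's triangle are fully real.*

The proof is given in Section 3.5. It uses Schubert's five numbers from the table above. Part (ii) also uses the following result [4, Theorem 4.1 and Remark 4.3]: *every problem of the triangle other than these five and their duals is fully real.*

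### 2.2 Degenerate quadrics

We use coordinates $x_1,\dots,x_4$ and the flag

$$e=(1:0:0:0),\qquad E=\{x_3=x_4=0\},\qquad \Pi=\{x_4=0\}.$$

Let $L$ be the line spanned by vectors $r,r'$. For linear forms $v,w$ put $[v,w]=v(r)w(r')-v(r')w(r)$. The Plücker coordinates $\ell_{ij}=[x_i,x_j]$ satisfy

$$\ell_{12}\ell_{34}-\ell_{13}\ell_{24}+\ell_{14}\ell_{23}=0 .$$

The line meets the plane $h=0$ at the point $p_h=([h,x_1],\dots,[h,x_4])$.

A quadric $Q$ touches $L$ when the discriminant $D(Q)$ of $Q|_L$ vanishes. We have $D(Q)=\langle Q,Q\rangle$ for the symmetric bilinear form

$$\langle vw,v'w'\rangle=-[v,v'][w,w']-[v,w'][w,v']. \tag{1}$$

In particular,

$$\langle x_ix_j,x_ix_k\rangle=\ell_{ij}\ell_{ik},\qquad \langle x_ix_j,x_k^2\rangle=-2\ell_{ik}\ell_{jk},\qquad \langle x_1x_4,x_2x_3\rangle=m,$$

where $m:=\ell_{12}\ell_{34}+\ell_{13}\ell_{24}$.

We regard a quadric of rank at least 3 as a *complete quadric*, that is, as the triple $(Q,\wedge^2Q,\wedge^3Q)$ with each member taken up to a factor. The three members are the equations of the point, line and plane conditions.

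Let $q$ be a quadratic form whose restriction to the plane $h=0$ has rank at least 2. After division by $1,\varepsilon,\varepsilon^2$, the triple of $h^2+\varepsilon q$ is polynomial in $h,q,\varepsilon$, and none of its members vanishes at $\varepsilon=0$. We denote its value there by $[h;q]$ and identify it with the conic $h=q=0$. For this conic:

- the line condition is $q(p_h)=0$;
- the plane condition says that the plane cuts $h=0$ in a line on which $q$ has zero discriminant;
- the point condition is $h(p)^2=0$, and we replace it by $h(p)=0$.

Let $U$ be the group of real upper triangular unipotent matrices. It acts on forms by the substitutions $x_i\mapsto x_i+\sum_{j>i}u_{ij}x_j$.

**Definition 2.2.** A *stratum* is the set of $U$-translates of one of the following normal forms, where $a,b,c$ run over the non-zero reals. It is open and dense in the real family described in the last column.

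| Stratum | Normal form | Family |
|---|---|---|
| $Q_7$ | $ax_1x_3+bx_2^2+cx_4^2$ | quadrics tangent to $E$ at $e$ |
| $Q_6$ | $ax_1x_4+bx_2^2+cx_3^2$ | quadrics tangent to $\Pi$ at $e$ |
| $Q_6'$ | $ax_1x_3+bx_2x_4$ | quadrics containing $E$ |
| $Q_5$ | $ax_1x_4+bx_2x_3$ | quadrics containing $E$ and tangent to $\Pi$ at $e$ |
| $K_5$ | $ax_2^2+bx_3^2+cx_4^2$ | cones with vertex $e$ |
| $K_4$ | $ax_2^2+bx_3x_4$ | such cones tangent to $\Pi$ |
| $K_4'$ | $ax_2x_3+bx_4^2$ | such cones containing $E$ |
| $K_3$ | $ax_2x_4+bx_3^2$ | such cones tangent to $\Pi$ along $E$ |
| $C_5$ | $[x_4;\ ax_1^2+bx_2^2+cx_3^2]$ | conics in $\Pi$ |
| $C_4$ | $[x_4;\ ax_1x_2+bx_3^2]$ | such conics through $e$ |
| $C_4'$ | $[x_4;\ ax_1^2+bx_2x_3]$ | such conics tangent to $E$ |
| $C_3$ | $[x_4;\ ax_1x_3+bx_2^2]$ | such conics tangent to $E$ at $e$ |
| $M_6$ | $[x_3;\ ax_1^2+bx_2^2+cx_4^2]$ | conics coplanar with $E$ |
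| $M_5$ | $[x_3;\ ax_1x_2+bx_4^2]$ | such conics through $e$ |
| $M_5'$ | $[x_3;\ ax_1^2+bx_2x_4]$ | such conics tangent to $E$ |
| $M_4$ | $[x_3;\ ax_1x_4+bx_2^2]$ | such conics tangent to $E$ at $e$ |
| $T_3$ | $[x_3;\ x_1x_4]$ | $E$ and a line meeting it |
| $T_3'$ | $[x_3;\ ax_2^2+bx_4^2]$ | two lines through $e$, coplanar with $E$ |
| $T_3''$ | $[x_4;\ ax_1^2+bx_3^2]$ | two lines in $\Pi$ meeting on $E$ |

A translate of a normal form is called *positive* if $ab>0$, *negative* if $ab<0$, and *alternating* if $ab<0$ and $bc<0$.

The complexification of a stratum is a single orbit of the upper triangular group. Hence each stratum is a manifold, and its parametrization by $u\in U$ and the coefficients is a submersion. The subscript is the dimension.

A solution in a stratum of dimension $d$, for a tuple of $d$ figures, is called *simple* if the $d$ equations have independent differentials along the stratum. The following is a case of Kleiman's transversality theorem [7].

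**Lemma 2.2.** *Let $S$ be a stratum, or a smooth variety of smooth quadrics, of dimension $d$. For $d$ general figures all solutions in $S$ are simple. If $S$ consists of cones or line pairs, we assume that all the figures are lines.*

*Proof.* Work over $\mathbb C$. For fixed $s\in S$ each condition is a reduced equation in the figure, and defines a hypersurface $Z_s$. Consider the variety of pairs (tuple, solution). The pairs in which some figure is a singular point of its $Z_s$ form a set of smaller dimension than the space of tuples. At all other pairs the $d$ equations have independent differentials in the figure variables. Sard's theorem, applied to the projection onto the space of tuples, gives the claim. □

### 2.3 The lifting lemma

Let $\lambda(t)=\operatorname{diag}(t^{w_1},\dots,t^{w_4})$ with integers $w_1<\dots<w_4$. A *moving figure* is $F(t)=\lambda(t)F$ for small $t>0$, where $F$ is a real figure with non-zero coordinates. We use five of them:

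$$\begin{aligned}
L^{\pm}(t):&\quad (\ell_{12},\ell_{13},\ell_{14},\ell_{23},\ell_{24},\ell_{34})=(1,\ t^3,\ \mp t^4,\ t^5,\ \pm t^6,\ \pm 2t^9),\\
P^{\pm}(t):&\quad (p_1,p_2,p_3,p_4)=(1,\ t^2,\ t^5,\ \pm t^6),\\
H(t):&\quad \textstyle\sum\eta_ix_i=0,\qquad (\eta_1,\eta_2,\eta_3,\eta_4)=(t^5,\ t^2,\ t,\ -1).
\end{aligned}\tag{2}$$

The weights are $(0,2,5,6)$ for the lines and points, and $(0,3,4,5)$ for the plane.

We write $f\sim g\,t^\kappa$ if $t^{-\kappa}f$ is analytic in $\sqrt t$ and the other parameters, and equals $g$ at $t=0$. For $u\in U$ the matrix $\lambda(t)^{-1}u^{-1}\lambda(t)$ is polynomial in $t$ and is the identity at $t=0$. Therefore *the coordinates of $u^{-1}F(t)$ have the leading terms (2), whatever $u$ is.* From now on $\ell_{ij},p_i,\eta_i$ denote these transformed coordinates.

**Definition 2.3.** An *arc* from a stratum $S$ to a family $S^+$ is an analytic family $A(y)$ of complete quadrics, depending analytically on $a,b,c$, such that:

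(i) $A(0)$ is the normal form of $S$, and $A(y)\in S^+$ for small $y\ne0$;

(ii) the velocity $A'(0)$ is not tangent to $S$.

The *equation of the arc* is the condition that $A(y)$ be a solution for $u^{-1}F(t)$. A root $y$ is *admissible* if it is real and simple for small $t>0$, and $y\sim g\,t^\kappa$ with $g\neq0$ and $\kappa>0$.

**Lemma 2.3** (lifting lemma)**.** *Let $S$ be a stratum of dimension $d$, and let $s_0\in S$ be a simple solution for a tuple $\Phi$ of $d$ real figures. Suppose that an arc from $S$ to $S^+$ has $k$ distinct admissible roots for coefficients near those of $s_0$.*

*(i) If $S$ consists of conics or line pairs, assume that $\Phi$ contains no point. Then for small $t$ the tuple $(\Phi,F(t))$ has $k$ distinct real solutions in $S^+$ that tend to $s_0$ as $t\to0$.*

*(ii) Suppose instead that $S$ consists of conics, that $\Phi$ contains exactly one point $p$, and that $A(y)=h_y^2-y^2q$. Write $s_0=u_0A(0)$ and assume $q(u_0^{-1}p)>0$. Then there are $2k$ such solutions.*

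*In both cases each solution is a $U$-translate of $A(y)$ for an admissible root $y$. The solutions persist, with the same signs of $a,b,c,y$, under small perturbations of $(\Phi,F(t))$.*

*Proof.* Choose $u(s)$ and the coefficients analytically in $s\in S$ near $s_0$, so that $s=u(s)A(0)$. Put $\Psi(s,y)=u(s)A(y)$. By Definition 2.3 (ii), $\Psi$ is an immersion at $(s_0,0)$, and so it is injective near this point.

(i) Pull back the conditions $\Phi$ by $\Psi$. We get $d$ analytic equations $G(s,y)=0$, and $\partial G/\partial s$ is invertible at $(s_0,0)$. Each admissible root $y_i$ is analytic in $(s,\sqrt t)$ and vanishes identically for $t=0$. By the implicit function theorem the system

$$G(s,y)=0,\qquad y=y_i(s,\sqrt t)$$

has a real solution near $(s_0,0)$ with invertible Jacobian.

For small $t>0$ the roots $y_i$ are non-zero and pairwise different. So $\Psi$ maps the $k$ solutions to distinct points of $S^+$. Since $y_i$ is a simple root, the Jacobian remains invertible when $y=y_i$ is replaced by the equation of the arc. This gives persistence.

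(ii) The pulled-back condition for $p$ splits into the two real analytic equations

$$h_y\bigl(u(s)^{-1}p\bigr)=\pm\, y\sqrt{q\bigl(u(s)^{-1}p\bigr)} .$$

At $y=0$ each of them is the reduced point condition on $S$. Apply the proof of (i) to each sign. The two equations have no common solution with $y\ne0$, so the $2k$ solutions are distinct. □

*Remark* 1. Condition (ii) of Definition 2.3 holds for all arcs of Section 3, because some function vanishing on $S$ has a simple zero along the arc.

- For arcs starting at a conic and involving a moving plane $h_y$, take the coefficient of $h_y$ that equals $y$.
- For arc 8, take the minor $q_{11}q_{23}-q_{12}q_{13}$ of the matrix of the form. For arc 10, take $q_{22}q_{33}-q_{23}^2$.
- For every other arc, take the coefficient of a monomial occurring in $A'(0)$.

## 3 Construction of real solutions

We say that a sequence of types of figures *yields* certain solutions if there is a non-empty open set of real tuples of these types having at least these solutions, all real and distinct.

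Every step below has the same form. In the open set given by the previous step we choose a tuple whose solutions are simple (Lemma 2.2). We add a moving figure and apply Lemma 2.3 to all the solutions at once. Lifts of different solutions have different limits, so they are distinct for small $t$. By persistence we again obtain an open set.

In the tables $q$ is the quadratic form in the normal form of the source stratum. A note such as "$a=1$" means that $q$ is scaled accordingly. The line equations are $D(A(y))=0$, computed by (1), or the condition that the line meet the conic $A(y)$. For arcs $h_y^2-y^2q$ the factor $y^2$ is removed from $D$. The last column gives the coefficients of the normal form of $A(y)$, found by completing squares and products.

A root $g\,t^\kappa$ is checked by substituting $y=zt^\kappa$ and dividing by the lowest power of $t$. At $t=0$ this leaves a polynomial in $z$ with the simple root $g$.

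The word "twice" marks two roots with the same leading term. In these rows the equation is quadratic, and its discriminant has a positive leading term, so both roots are admissible. Positivity is visible from the equation, except for the arcs $[x_4+yx_3;q]$. For these, $p_{x_4}+yp_{x_3}$ runs along the line, and so

$$\text{the discriminant in } y \text{ equals } \ell_{34}^2\,D(q). \tag{3}$$

### 3.1 The first three lines

**Lemma 3.1.** *Three lines yield one positive solution in $C_3$, one negative solution in $K_3$, two solutions in $T_3$, and three negative solutions in each of $T_3'$ and $T_3''$.*

*Proof.* The triples of real lines that have, together with $E$, exactly two transversals, both real, form a non-empty open set. Take a general triple in this set. The transversals give two solutions in $T_3$.

For $T_3'$, take the line through $e$ that meets two of the given lines. It spans a plane with $E$. Join $e$ to the point where the third line meets this plane.

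For $T_3''$, take the three points where the given lines meet $\Pi$. Join two of them, and join the intersection of this line with $E$ to the third.

In both cases there are three choices. Each gives a pair of real lines, so $ab<0$.

There is one conic in $\Pi$ tangent to $E$ at $e$ and passing through three general points. It is real and smooth, so it lies in $C_3$. Dually, there is one solution in $K_3$. The reflections $x_i\mapsto-x_i$ preserve all strata. Reflecting $x_1$ changes the sign in $C_3$ but not in $K_3$, and reflecting $x_2$ does the opposite. Neither changes the signs in $T_3'$ or $T_3''$. Hence the required signs can be arranged. □

### 3.2 The fourth figure

**Lemma 3.2.**

*(i) Four lines yield 4 positive solutions in $M_4$, 2 negative ones in $C_4'$, 2 solutions in $K_4'$, and one positive solution in each of $C_4$ and $K_4$.*

*(ii) Three lines and a plane yield 6 positive solutions in $M_4$ and 4 negative ones in $C_4'$.*

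*Proof.* (i) Add $L^+(t)$.

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 1 | $C_3\to C_4$ | $[x_4;\ q+yx_1x_2]$ | $y\ell_{14}\ell_{24}+b\ell_{24}^2+a\ell_{14}\ell_{34}=0$ | $bt^2$ | $y,\ a^2b/y^2$ |
| 2 | $C_3\to C_4'$ | $[x_4;\ ax_1x_3+b(x_2+yx_1)^2]$ | $b(\ell_{24}+y\ell_{14})^2=-a\ell_{14}\ell_{34}$ | $t^2$, twice | $by^2,\ -a/y$ |
| 3 | $C_3\to M_4$ | $[x_4+yx_3;\ q]$ | $b(\ell_{24}+y\ell_{23})^2+a\ell_{34}(\ell_{14}+y\ell_{13})=0$ | $-t$, twice | $-a/y,\ b$ |
| 4 | $T_3\to M_4$ | $[x_3;\ q+yx_2^2]$ | $y\ell_{23}^2=\ell_{13}\ell_{34}$ | $2t^2$ | $1,\ y$ |
| 5 | $K_3\to K_4$ | $ax_2x_4+b(x_3+yx_2)^2$ | $a\ell_{24}^2+4b\ell_{23}(\ell_{34}+y\ell_{24})=0$ | $-at/(4b)$ | $by^2,\ -a/y$ |
| 6 | $K_3\to K_4'$ | $q+yx_2x_3$ | $(y\ell_{23}+a\ell_{24})^2=-4ab\ell_{23}\ell_{34}$ | $-at$, twice | $y,\ a^2b/y^2$ |

In $C_3$ we have $ab>0$. The roots of arc 2 are real because $\ell_{14}\ell_{34}<0$. Those of arc 3 are real by (3), since

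$$D(q)=a^2\ell_{13}^2+4ab\ell_{12}\ell_{23}\sim4ab\,t^5 .$$

In $K_3$ we have $ab<0$, so the roots of arc 6 are real. The stratum $M_4$ receives $2\cdot1+2=4$ solutions. The other counts and all the signs are read from the last two columns.

(ii) Add $H(t)$. Each equation says that the adjugate of the ternary form vanishes at the corresponding three coefficients $\eta_i$.

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 2 | $C_3\to C_4'$ | as above | $a\eta_2^2+4b\eta_3(\eta_1-y\eta_2)=0$ | $at/(4b)$ | $by^2,\ -a/y$ |
| 7 | $T_3'\to M_4$ | $[x_3;\ q+yx_1x_4]$ | $\eta_2^2y^2+4a\eta_1\eta_4y=4ab\eta_1^2$ | $4at$ and $-bt^5$ | $y,\ a$ |
| 8 | $T_3''\to C_4'$ | $[x_4;\ q+yx_2x_3]$ | $\eta_1^2y^2+4a\eta_2\eta_3y=4ab\eta_2^2$ | $bt$ | $a,\ y$ |

Since $ab<0$ in $T_3'$ and $T_3''$, we get $2\cdot3$ positive solutions in $M_4$ and $1+3$ negative ones in $C_4'$. □

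### 3.3 The fifth figure

**Lemma 3.3.**

*(i) Five lines yield 12 negative solutions in $Q_5$, 12 positive ones in $M_5'$, 6 solutions in $M_5$, one alternating solution in $C_5$, and one negative solution in $K_5$.*

*(ii) Four lines and a point yield 12 negative solutions in $Q_5$ and 2 positive ones in $M_5'$.*

*(iii) Three lines, a plane and a point yield 16 negative solutions in $Q_5$ and 4 positive ones in $M_5'$.*

*In (ii) and (iii), the quadratic form of each of these conics in $M_5'$ has the same sign at the given point as at $e$.*

*Proof.* (i) Add $L^+(t)$ to the lines of Lemma 3.2 (i). Note that $m\sim3t^9$.

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 9 | $C_4\to C_5$ | $[x_4;\ q+yx_1^2]$ | $y\ell_{14}^2+a\ell_{14}\ell_{24}+b\ell_{34}^2=0$ | $at^2$ | $y,\ -a^2/(4y),\ b$ |
| 10 | $K_4\to K_5$ | $q+yx_3^2$ | $4a\ell_{23}(y\ell_{23}+b\ell_{24})=b^2\ell_{34}^2$ | $-bt$ | $a,\ y,\ -b^2/(4y)$ |
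| 11 | $M_4\to M_5$ | $[x_3;\ q+yx_1x_2]$ | $y\ell_{13}\ell_{23}+b\ell_{23}^2=a\ell_{13}\ell_{34}$ | $-bt^2$ | $y,\ a^2b/y^2$ |
| 12 | $C_4\to M_5$ | $[x_4+yx_3;\ q]$ | $a(\ell_{14}+y\ell_{13})(\ell_{24}+y\ell_{23})+b\ell_{34}^2=0$ | $\pm t$ | $a,\ b/y^2$ |
| 13 | $M_4\to M_5'$ | $[x_3;\ ax_1x_4+b(x_2+yx_1)^2]$ | $b(\ell_{23}+y\ell_{13})^2=a\ell_{13}\ell_{34}$ | $-t^2$, twice | $by^2,\ -a/y$ |
| 14 | $C_4'\to M_5'$ | $[x_4+yx_3;\ q]$ | $a(\ell_{14}+y\ell_{13})^2+b\ell_{34}(\ell_{24}+y\ell_{23})=0$ | $t$, twice | $a,\ -b/y$ |
| 15 | $K_4'\to Q_5$ | $q+yx_1x_4$ | $\ell_{14}^2y^2+2amy+a^2\ell_{23}^2=4ab\ell_{24}\ell_{34}$ | $(-3\pm2\sqrt2)at$ | $y,\ a$ |
| 16 | $M_4\to Q_5$, $b=1$ | $(x_3+yx_2)^2-y^2q$ | $a^2\ell_{14}^2y^2-4amy+4\ell_{23}^2=4a\ell_{13}\ell_{34}$ | $(6\pm4\sqrt2)t/a$ | $-ay^2,\ 2y$ |

The roots of arc 13 are real because $ab>0$ in $M_4$. For arc 14 we have $ab<0$, and

$$D(q)=b^2\ell_{23}^2-4ab\ell_{12}\ell_{13}\sim-4ab\,t^3$$

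is positive. The counts are $2\cdot2+2\cdot4$ in $Q_5$, $2\cdot4+2\cdot2$ in $M_5'$, and $4+2\cdot1$ in $M_5$. The signs follow from those in Lemma 3.2 (i) and the last two columns.

(ii), (iii) Add $P^-(t)$ to the figures of Lemma 3.2 (i) or (ii), respectively.

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 14 | $C_4'\to M_5'$ | as above | $p_4+yp_3=0$ | $t$ | $a,\ -b/y$ |
| 15 | $K_4'\to Q_5$ | as above | $yp_1p_4+ap_2p_3+bp_4^2=0$ | $at$ | $y,\ a$ |
| 16 | $M_4\to Q_5$, $b=1$ | as above | $p_3^2+2p_2p_3y=ap_1p_4y^2$ | $-t^3/2$ and $-2t/a$ | $-ay^2,\ 2y$ |
| 17 | $C_4'\to Q_5$, $a=1$ | $(x_4+yx_1)^2-y^2q$ | $p_4^2+2p_1p_4y=bp_2p_3y^2$ | $t^6/2$ | $2y,\ -by^2$ |

We have $a>0$ in arc 16 and $ab<0$ in arcs 14 and 17, so all the new solutions are positive. In $Q_5$ there are $2+2\cdot4+2=12$ of them in case (ii), and $2\cdot6+4=16$ in case (iii). In $M_5'$ there are 2 and 4.

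For arc 14 the form takes the value $a$ at $e$ and the value $ap_1^2+bp_2p_3\sim a$ at the given point. This proves the last assertion.

Finally, apply $x_1\mapsto-x_1$ to the whole configuration. This reverses the sign in $Q_5$, and preserves both the sign in $M_5'$ and the last assertion. □

### 3.4 The sixth figure

**Lemma 3.4.** *The following figures yield $n$ alternating solutions in $Q_6$ and $n'$ positive solutions in $Q_6'$:*

*(i) six lines, with $(n,n')=(14,24)$;*

*(ii) five lines and a point, with $(n,n')=(14,24)$;*

*(iii) four lines and two points, with $(n,n')=(12,16)$;*

*(iv) three lines, a plane and two points, with $(n,n')=(16,24)$.*

*In case (i) the same lines also yield 8 solutions in $M_6$.*

*Proof.* (i) Add $L^+(t)$ to the lines of Lemma 3.3 (i).

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 18 | $Q_5\to Q_6$ | $q+yx_2^2$ | $4a\ell_{12}\ell_{24}y+a^2\ell_{14}^2+2abm+b^2\ell_{23}^2=0$ | $-at^2/4$ | $a,\ y,\ -b^2/(4y)$ |
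| 19 | $K_5\to Q_6$ | $q+yx_1x_4$ | $\ell_{14}^2y^2+4(a\ell_{12}\ell_{24}+b\ell_{13}\ell_{34})y=4(ab\ell_{23}^2+ac\ell_{24}^2+bc\ell_{34}^2)$ | $bt^4$ | $y,\ a,\ b$ |
| 20 | $C_5\to Q_6$, $a=1$ | $(x_4+yx_1)^2-y^2q$ | $bc\ell_{23}^2y^2+2(b\ell_{12}\ell_{24}+c\ell_{13}\ell_{34})y=\ell_{14}^2+b\ell_{24}^2+c\ell_{34}^2$ | $t^2/(2b)$ | $2y,\ -by^2,\ -cy^2$ |
| 21 | $Q_5\to Q_6'$ | $q+yx_1x_3$ | $(y\ell_{13}+a\ell_{14}+b\ell_{23})^2=-4ab\ell_{12}\ell_{34}$ | $at$, twice | $y,\ -ab/y$ |
| 22 | $M_5\to M_6$ | $[x_3;\ q+yx_1^2]$ | $y\ell_{13}^2+a\ell_{13}\ell_{23}+b\ell_{34}^2=0$ | $-at^2$ | $y,\ -a^2/(4y),\ b$ |
| 23 | $C_5\to M_6$ | $[x_4+yx_3;\ q]$ | $a(\ell_{14}+y\ell_{13})^2+b(\ell_{24}+y\ell_{23})^2+c\ell_{34}^2=0$ | $t$, twice | $a,\ b,\ c/y^2$ |

The roots of arc 21 are real because $ab<0$ in $Q_5$. Those of arc 23 are real because $D(q)\sim-4ab>0$ in $C_5$. The counts are $12+1+1$ in $Q_6$, $2\cdot12$ in $Q_6'$, and $6+2\cdot1$ in $M_6$. The signs in Lemma 3.3 (i) show that arcs 18–20 give alternating solutions and arc 21 gives positive ones.

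(ii)–(iv) Add $P^+(t)$ to the figures of Lemma 3.3 (i)–(iii), respectively.

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 18 | $Q_5\to Q_6$ | as above | $yp_2^2+ap_1p_4+bp_2p_3=0$ | $-at^2$ | $a,\ y,\ -b^2/(4y)$ |
| 20 | $C_5\to Q_6$, $a=1$ | as above | $p_4^2+2p_1p_4y=(bp_2^2+cp_3^2)y^2$ | $-t^6/2$ and $2t^2/b$ | $2y,\ -by^2,\ -cy^2$ |
| 21 | $Q_5\to Q_6'$ | as above | $yp_1p_3+ap_1p_4+bp_2p_3=0$ | $-at$ | $y,\ -ab/y$ |
| 24 | $M_5'\to Q_6'$, $a=1$ | $(x_3+yx_1)^2-y^2q$ | $p_3^2+2p_1p_3y=bp_2p_4y^2$ | $-t^5/2$ | $2y,\ -by^2$ |

We have $b<0<c$ in arc 20, $ab<0$ in arc 21, and $b>0$ in arc 24. So the signs are as claimed. In case (ii) we get $n=12+2\cdot1$ and $n'=12+12$.

In cases (iii) and (iv) arc 20 is not used, and the previous tuple already contains a point. For arc 24 we therefore use part (ii) of Lemma 2.3. Its positivity hypothesis is the last assertion of Lemma 3.3, since $U$ fixes $e$ and $q(e)=1$. Each solution in $M_5'$ thus has two lifts. We get $(n,n')=(12,\ 12+2\cdot2)$ in case (iii) and $(16,\ 16+2\cdot4)$ in case (iv). □

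### 3.5 Proof of Theorem 2.1

(i) We begin with the four problems that involve a plane. Let $R$ be the set of smooth quadrics that pass through $e$ and touch $\Pi$ at a point other than $e$. At such a quadric the differentials of these two conditions are, up to non-zero factors, evaluation at $e$ and evaluation at the point of tangency. They are independent. So $R$ is a manifold of dimension 7, cut out transversally by the two conditions.

Add $L^+(t)$ to any of the tuples of Lemma 3.4.

At an alternating point of $Q_6$ we can write $bx_2^2+cx_3^2=bvv'$, where $v$ and $v'$ are the real forms $x_2\pm\sqrt{-c/b}\,x_3$, taken in either order. Consider

$$A(y)=ax_1x_4+bvv'+yx_1v .$$

Its section by $\Pi$ is the line pair $v(bv'+yx_1)=0$, whose vertex is not $e$ for $y\ne0$. So this is an arc from $Q_6$ to $R$. Its equation is obtained from that of arc 21 by replacing $x_2,x_3$ with $v',v$:

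$$\bigl(y[x_1,v]+a\ell_{14}+b[v',v]\bigr)^2=-4ab\,[x_1,v'][v,x_4].$$

Here $[x_1,v]\sim1$, $[x_1,v']\sim1$, $[v,x_4]\sim t^6$ and $[v',v]=O(t^5)$. There are two admissible roots, $y\sim\pm2\sqrt{-ab}\,t^3$.

The two choices of $v$ give different solutions, because the ratio of the coefficients of $x_1x_3$ and $x_1x_2$ has different limits for them. Hence every alternating solution in $Q_6$ has four lifts.

At a positive point of $Q_6'$ take

$$A(y)=ax_1x_3+bx_2x_4+yx_1x_2 .$$

Its section by $\Pi$ is $x_1(ax_3+yx_2)=0$, so it is an arc to $R$. Its equation is

$$(y\ell_{12}+a\ell_{13}-b\ell_{24})^2=-4ab\,\ell_{14}\ell_{23}.$$

The right-hand side is $\sim4ab\,t^9>0$, so there are two admissible roots $y\sim-at^3$.

Altogether we obtain $4n+2n'$ real solutions in $R$. Now add the point $e$ and the plane $\Pi$ to the tuple.

| Case of Lemma 3.4 | Problem | $4n+2n'$ |
|---|---|---|
| (i) | $(1,7,1)$ | $56+48=104$ |
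| (ii) | $(2,6,1)$ | $56+48=104$ |
| (iii) | $(3,5,1)$ | $48+32=80$ |
| (iv) | $(3,4,2)$ | $64+48=112$ |

For the problem $(1,8,0)$ we add $L^-(t)$, instead of $L^+(t)$, to the six lines of Lemma 3.4 (i).

| No. | Strata | $A(y)$ | Equation | $y\sim$ | New coefficients |
|---|---|---|---|---|---|
| 25 | $Q_6\to Q_7$ | $q+yx_1x_3$ | $(y\ell_{13}+a\ell_{14})^2+4b\ell_{12}(y\ell_{23}+a\ell_{24})=4c(b\ell_{23}^2-a\ell_{13}\ell_{34})$ | $at$ | $y,\ b,\ a^2c/y^2$ |
| 26 | $Q_6'\to Q_7$ | $q+yx_2^2$ | $4a\ell_{12}\ell_{23}y+(a\ell_{13}-b\ell_{24})^2+4ab\ell_{14}\ell_{23}=0$ | $-at/4$ | $a,\ y,\ -b^2/(4y)$ |
| 27 | $M_6\to Q_7$, $a=1$ | $(x_3+yx_1)^2-y^2q$ | $bc\ell_{24}^2y^2+2(b\ell_{12}\ell_{23}-c\ell_{14}\ell_{34})y=\ell_{13}^2+b\ell_{23}^2+c\ell_{34}^2$ | $t/(2b)$ | $2y,\ -by^2,\ -cy^2$ |

Thus seven lines yield $14+24+8=46$ solutions in $Q_7$, all negative.

Add $L^+(t)$ as the eighth line. Use the arc $q+yx_1x_2$ from $Q_7$ to the family of smooth quadrics through $e$. Its equation is

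$$(y\ell_{12}+a\ell_{13})^2+4ab\ell_{12}\ell_{23}=4c\,(y\ell_{14}\ell_{24}+a\ell_{14}\ell_{34}+b\ell_{24}^2).$$

Since $ab<0$, it has the two admissible roots $y\sim\pm2\sqrt{-ab}\,t^{5/2}$. So eight lines yield 92 smooth real quadrics through $e$.

In each of the five problems we have now found $N(\alpha,\beta,\gamma)$ distinct smooth real solutions. They exist for an open set of choices of the figures other than $e$ and $\Pi$. By Lemma 2.2 we may choose these figures so that the solutions are simple on $R$, or, for $(1,8,0)$, on the hyperplane of quadrics through $e$.

The solutions are then simple zeros of all nine equations in $\mathbb P^9$. Hence they persist on an open neighbourhood in the space of all nine real figures. A general tuple in this neighbourhood has exactly $N(\alpha,\beta,\gamma)$ smooth complex solutions, so all of them are real.

(ii) The map $Q\mapsto Q^{-1}$ preserves smoothness and reality, and turns the problem $(\alpha,\beta,\gamma)$ into $(\gamma,\beta,\alpha)$. So (i) covers nine problems. The other 46 are fully real by the result of [4] quoted in Section 2.1. □
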